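\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\Cee{\mathbb{C}}
\def\Ext{\operatorname{Ext}}
\def\Gr{\operatorname{Gr}}
\def\scrO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cT{\mathcal{T}}
\def\hX{\widehat{X}}
\def\hY{\widehat{Y}}
\def\ctr{\mathbin{\lrcorner}}

\title{Yukawa powers on the smooth locus and Calabi--Yau varieties with $k$-liminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedman and Laza, extending work of Rollenske and Thomas on nodes, proved that a first-order deformation of a Calabi--Yau variety with isolated weighted homogeneous $k$-liminal hypersurface singularities satisfies an equation of degree $k$ whose coefficients come from the cohomology of the links. We give a short proof of this theorem. The $k^{\text{th}}$ power of the deformation class is formed on the smooth locus, and only afterwards extended to a resolution. The coefficients are nonzero because the $k^{\text{th}}$ power of the standard local smoothing generates the module in which it lies. The argument uses nothing about the shape of the exceptional divisor, so it also removes the hypothesis of weighted homogeneity.
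\end{abstract}

\maketitle

\section*{Introduction}

An isolated hypersurface singularity can always be smoothed, but the singular points of a compact Calabi--Yau variety $Y$ need not be smoothable independently of one another. For threefolds with nodes, Friedman \cite{F} showed that a first-order smoothing exists exactly when the exceptional curves of a small resolution satisfy a homology relation in which every curve appears. Friedman and Laza \cite{FLFano} extended this linear criterion to $1$-liminal hypersurface singularities in all dimensions. More recently, Tenie \cite{Tenie} has studied smoothings in the complete intersection case, and Friedman \cite{Funob} has proved unobstructedness under weak hypotheses on the singularities. This paper concerns milder singularities, for which the known constraints on first-order deformations are nonlinear. The first such constraint was found by Rollenske and Thomas \cite{RT}:

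\begin{theorem}[Rollenske--Thomas]\label{RTthm}
Let $Y$ be a projective Calabi--Yau variety of dimension $2k+1$ whose singular points are nodes, and let $\hY$ be its blowup at the nodes. Let $A_x$, $B_x$ be $k$-planes from the two rulings of the exceptional quadric over $x$. If a first-order deformation of $Y$ has suitably normalized smoothing parameter $\lambda_x$ at $x$, then $\sum_x\lambda_x^k([A_x]-[B_x])=0$ in $H_{2k}(\hY;\Cee)$.
\end{theorem}

A node of dimension $2k+1$ is the simplest \textsl{$k$-liminal} singularity (Definition~\ref{defDB}). To formulate the analogous statement for all such singularities, we need some notation. Let $Y$ be an analytic variety of dimension $n$ whose singular locus is a finite set $Z$ of hypersurface singularities. Let $\pi\colon\hY\to Y$ be a good resolution: $\pi$ is an isomorphism over $V=Y-Z$, and the reduced preimage $E=\coprod_{x\in Z}E_x$ of $Z$ is a simple normal crossing divisor.

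\begin{definition}\label{defsmooth}
Write $\mathbb{T}^1_Y=\Ext^1(\Omega^1_Y,\scrO_Y)$ for the space of first-order deformations of $Y$, and $T^1_Y=\mathcal{E}xt^1(\Omega^1_Y,\scrO_Y)$. A class $\theta\in\mathbb{T}^1_Y$ has an image in each of the lines $T^1_{Y,x}/\mathfrak{m}_xT^1_{Y,x}$, $x\in Z$. Following \cite{FL}, we call $\theta$ a \textsl{strong first-order smoothing} if none of these images is zero.
\end{definition}

For a fixed $k\ge1$, put
$$\cF=\Omega^{n-k}_{\hY}(\log E).$$
If $L_x$ is the link at $x$, then $\Gr_F^{n-k}H^n(L_x)=H^k(E_x;\cF|E_x)$ \cite[\S6.2]{PS}, and the reader may take this as the definition of the left side. At a $k$-liminal point this space is a line, as a consequence of a result of Dimca and Saito \cite[\S6.2]{FLiso}. The sequence $0\to\cF(-E)\to\cF\to\cF|E\to0$ gives an exact sequence
\begin{equation}\label{les}
H^k(\hY;\cF)\longrightarrow\bigoplus_{x\in Z}\Gr_F^{n-k}H^n(L_x)\xrightarrow{\ \partial\ }H^{k+1}(\hY;\cF(-E)).
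\end{equation}
Composing $\partial$ with the map induced by the inclusion $\cF(-E)\subseteq\Omega^{n-k}_{\hY}$ defines
$$\varphi\colon\bigoplus_{x\in Z}\Gr_F^{n-k}H^n(L_x)\to H^{k+1}(\hY;\Omega^{n-k}_{\hY}).$$
When $\hY$ is compact K\"ahler, $\varphi$ is a graded piece of the topological map $\bigoplus_xH^n(L_x)\to H^{n+1}(\hY)$. We prove the following:

\begin{theorem}\label{intromain}
Let $k\ge1$, and let $Y$ be an analytic variety of dimension $n$ with $\omega_Y\cong\scrO_Y$ whose singular locus is a finite set $Z$ of $k$-liminal hypersurface singularities. For each $x\in Z$, choose an isomorphism $T^1_{Y,x}/\mathfrak{m}_xT^1_{Y,x}\cong\Cee$ and a generator $\varepsilon_x$ of $\Gr_F^{n-k}H^n(L_x)$. Then there are constants $c_x\in\Cee^*$ such that every $\theta\in\mathbb{T}^1_Y$, with local images $\lambda_x\in\Cee$, satisfies
$$\sum_{x\in Z}c_x\lambda_x^k\,\partial(\varepsilon_x)=0\qquad\text{and}\qquad\sum_{x\in Z}c_x\lambda_x^k\,\varphi(\varepsilon_x)=0.$$
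Hence a strong first-order smoothing yields a linear relation among the $\varphi(\varepsilon_x)$ with all coefficients nonzero.
\end{theorem}

For compact canonical Calabi--Yau varieties with weighted homogeneous singularities, this is the main theorem of Friedman and Laza \cite[Theorem 0.7, Theorem 3.4, Corollary 3.5]{FL}. They raise the problem of removing weighted homogeneity, and Theorem~\ref{intromain} does so. Compactness and the $\partial\bar\partial$-lemma are not needed either.

As in \cite{RT} and \cite{FL}, the relation comes from the $k^{\text{th}}$ Yukawa power of $\theta$, regarded as an element of $H^k(\hY;\cF)$. This idea is due to Rollenske and Thomas. In both papers, $\theta$ is first lifted to a particular blowup, with a precise order of vanishing along the exceptional divisor, and the power is taken there. The nonvanishing of $c_x$ is then proved by Bott vanishing on that divisor. In \cite{FL}, the blowup is weighted and is treated as a stack.

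We take the power on $V$ instead. The $k$-Du Bois condition says, by duality, that \emph{every} class in $H^k(V;\Omega^{n-k}_V)$ extends to $H^k(\hY;\cF)$, so there are no orders of vanishing to control. Nor do we have to compute $c_x$. On a punctured neighborhood $U$ of $x$, the power of the standard smoothing generates the module $H^k(U;\Omega^{n-k}_U)$. This module maps onto $\Gr_F^{n-k}H^n(L_x)$, and a surjection takes a generator to a generator.

Both of our lemmas have precedents. Studying deformations through the smooth locus goes back to Schlessinger \cite{Sch}, and the case $k=1$ of Lemma~\ref{extend} appears in the proof of \cite[Lemma 1.8]{FL}. Lemma~\ref{cyclic} is a depth argument of a classical kind (cf.\ \cite{Greuel}). It identifies coboundary maps with multiplication by an extension class, as is done on the exceptional divisor in \cite[\S4]{RT} and \cite[Proposition 2.6]{FL}. No result of \cite{RT} or \cite{FL} is used in the proof.

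Section~\ref{s1} states the standard facts that we quote and proves the extension lemma. Section~\ref{s2} determines the Yukawa power near one singular point. The theorem is deduced in Section~\ref{s3}.

\section{Preliminaries}\label{s1}

\subsection{Three general facts}
We work in the analytic category; for proper schemes this makes no difference, by GAGA. Let $X\subseteq\Cee^{n+1}$, $n\ge2$, be a small Stein representative of an isolated hypersurface singularity $(X,x)$, and set
$$U=X-\{x\},\qquad R=H^0(X;\scrO_X).$$
For a good resolution $\pi\colon\hX\to X$, we use the symbols $E$ and $\cF$ as in the global case. Since $X$ is Stein, $H^q(\hX;\cG)=(R^q\pi_*\cG)_x$ for $\cG$ coherent and $q>0$.

\begin{theorem}\label{facts}
In this situation, the following hold.
\begin{enumerate}
\item[\rm(i)] {\rm(Depth)} $H^0(U;\scrO_U)=R$, and $H^i(U;\scrO_U)=0$ for $1\le i\le n-2$.
\item[\rm(ii)] {\rm(Duality)} If $\cG$ is a vector bundle on $\hX$ and $j<n$, then $H^j_E(\hX;\cG)$ is dual to $H^{n-j}(\hX;\cG^\vee\otimes K_{\hX})$.
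\item[\rm(iii)] {\rm(Steenbrink vanishing)} $H^q(\hX;\Omega^p_{\hX}(\log E)(-E))=0$ for $p+q>n$.
\end{enumerate}
\end{theorem}

Part (i) expresses that $\scrO_{X,x}$ has depth $n$ \cite[Chapter II]{BS}. Parts (ii) and (iii) are valid for arbitrary isolated singularities. For (ii) see \cite{Karras}, and for (iii) see \cite[Theorem 2]{St} or \cite{GNPP}. Both are recalled for analytic germs, in the cases we need, in \cite[\S2]{FLiso}.

\subsection{$k$-Du Bois and $k$-liminal singularities}
We use the same definitions as \cite{FL}.

\begin{definition}\label{defDB}
The isolated hypersurface singularity $(X,x)$ is \textsl{$k$-Du Bois} if
$$H^q(\hX;\Omega^p_{\hX}(\log E)(-E))=0\quad\text{whenever $q>0$ and $p\le k$},$$
and \textsl{$k$-rational} if the same holds for the sheaves $\Omega^p_{\hX}(\log E)$. It is \textsl{$k$-liminal} if the first condition holds and the second fails.
\end{definition}

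A singular point can be $k$-Du Bois only if $n\ge2k+1$, because its minimal exponent is then at least $k+1$ and at most $(n+1)/2$ \cite[Theorem 1.7 and \S6.2]{FLiso}. As $k\ge1$ throughout, we are therefore always in the range
\begin{equation}\label{range}
k\le n-2.
\end{equation}
Apart from this, the hypothesis on the singularities is used only in the next lemma.

\begin{lemma}\label{extend}
If $(X,x)$ is $k$-Du Bois, then the restriction map $H^k(\hX;\cF)\to H^k(U;\Omega^{n-k}_U)$ is an isomorphism. If every point of $Z$ is $k$-Du Bois, then so is $H^k(\hY;\cF)\to H^k(V;\Omega^{n-k}_V)$.
\end{lemma}

\begin{proof}
Wedge product is a perfect pairing $\cF\otimes\Omega^k_{\hX}(\log E)\to K_{\hX}(E)$, so that
$$\cF^\vee\otimes K_{\hX}\cong\Omega^k_{\hX}(\log E)(-E).$$
By Theorem~\ref{facts}(ii) and Definition~\ref{defDB}, $H^j_E(\hX;\cF)=0$ for all $j<n$. By \eqref{range}, this includes $j=k$ and $j=k+1$. The first claim now follows from the exact sequence
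$$H^k_E(\hX;\cF)\to H^k(\hX;\cF)\to H^k(U;\Omega^{n-k}_U)\to H^{k+1}_E(\hX;\cF).$$
The second follows in the same way, since by excision $H^j_E(\hY;\cF)$ is the direct sum of the local groups.
\end{proof}

\subsection{Yukawa powers}
Let $M$ be a complex manifold of dimension $n$. For $\xi\in H^1(M;T_M)$, cup product and exterior product define classes $\xi^i\in H^i(M;\bigwedge^iT_M)$, with $\xi^0=1$. On Dolbeault forms with polyvector coefficients, the product is $(a\otimes s)\wedge(b\otimes t)=(a\wedge b)\otimes(s\wedge t)$. Contraction with a nowhere vanishing holomorphic $n$-form $\omega$ is an $\scrO_M$-linear isomorphism $\bigwedge^kT_M\cong\Omega^{n-k}_M$. The \textsl{$k^{\text{th}}$ Yukawa power} of $\xi$ is
$$\xi^k\ctr\omega\in H^k(M;\Omega^{n-k}_M).$$
Its formation commutes with restriction to open subsets, and $(g\xi)^k\ctr\omega=g^k(\xi^k\ctr\omega)$ for every holomorphic function $g$ on $M$.

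\section{Local calculations}\label{s2}

\subsection{Powers of the standard smoothing}
Let $f$ be a reduced equation for $X$, and let $\cT$ be the trivial bundle $T_{\Cee^{n+1}}|U$. Define $\eta\in H^1(U;T_U)$ to be the coboundary of $1$ in the normal bundle sequence
\begin{equation}\label{normal}
0\to T_U\to\cT\xrightarrow{\ df\ }\scrO_U\to0.
\end{equation}
To relate $\eta$ to deformations of $X$, let $e\in\mathbb{T}^1_X=\Ext^1(\Omega^1_X,\scrO_X)$ be the class of the conormal sequence
\begin{equation}\label{conormal}
0\to\scrO_X\xrightarrow{\ df\ }\Omega^1_{\Cee^{n+1}}|X\to\Omega^1_X\to0.
\end{equation}
Up to sign, $e$ is the Kodaira--Spencer class of the smoothing $f=t$. The middle term of \eqref{conormal} is free and $X$ is Stein, so the long exact $\Ext$ sequence shows that $\mathbb{T}^1_X=R\cdot e$. Likewise $e$ generates $T^1_{X,x}$, and its image $\bar e$ is a basis of $T^1_{X,x}/\mathfrak{m}_xT^1_{X,x}$. Over $U$, the sequences \eqref{normal} and \eqref{conormal} are dual. Thus, after changing the sign of $e$ if necessary, $e$ restricts to $\eta$ in $\Ext^1(\Omega^1_U,\scrO_U)=H^1(U;T_U)$. In summary, every $\theta\in\mathbb{T}^1_X$ is of the form $ge$ with $g\in R$, and then
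\begin{equation}\label{localform}
\theta|U=g\eta,\qquad\bar\theta=g(x)\bar e\ \text{ in }T^1_{X,x}/\mathfrak{m}_xT^1_{X,x}.
\end{equation}

\begin{lemma}\label{cyclic}
For $0\le i\le n-2$, the $R$-module $H^i(U;\bigwedge^iT_U)$ is generated by $\eta^i$.
\end{lemma}

\begin{proof}
For $i=0$ this is part of Theorem~\ref{facts}(i). For $1\le i\le n-2$, contraction with $df$ gives an exact sequence
$$0\to{\textstyle\bigwedge^i}T_U\to{\textstyle\bigwedge^i}\cT\to{\textstyle\bigwedge^{i-1}}T_U\to0.$$
The bundle $\bigwedge^i\cT$ is trivial, so $H^i(U;\bigwedge^i\cT)=0$ by Theorem~\ref{facts}(i). Hence the coboundary map
$$H^{i-1}(U;{\textstyle\bigwedge^{i-1}}T_U)\to H^i(U;{\textstyle\bigwedge^i}T_U)$$
is surjective. By induction, it is enough to check that this map is multiplication by $\eta$. Choose a $C^\infty$ section $v$ of $\cT$ with $df(v)=1$, so that $\bar\partial v$ represents $\eta$. If $\alpha$ is a $\bar\partial$-closed $(0,i-1)$-form with values in $\bigwedge^{i-1}T_U$, then $v\wedge\alpha$ is a lift of $\alpha$ to $\bigwedge^i\cT$. The coboundary of $[\alpha]$ is therefore represented by $\bar\partial(v\wedge\alpha)=\bar\partial v\wedge\alpha$, as required.
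\end{proof}

\subsection{Restriction to the exceptional divisor}
Suppose now that $(X,x)$ is $k$-Du Bois, and let $\omega$ be a nowhere vanishing holomorphic $n$-form on $U$. Using Lemma~\ref{extend}, define $\rho$ to be the composition
$$\rho\colon H^k(U;\Omega^{n-k}_U)\cong H^k(\hX;\cF)\to H^k(E;\cF|E)=\Gr_F^{n-k}H^n(L_x),$$
and set $\gamma=\rho(\eta^k\ctr\omega)$.

\begin{proposition}\label{local}
The class $\gamma$ spans the vector space $\Gr_F^{n-k}H^n(L_x)$. If $\theta\in\mathbb{T}^1_X$ and $\bar\theta=t\bar e$ with $t\in\Cee$, then
$$\rho\big((\theta|U)^k\ctr\omega\big)=t^k\gamma.$$
\end{proposition}

\begin{proof}
The map $\rho$ is $R$-linear. For $h\in R$, the function $h\circ\pi$ restricts to the constant $h(x)$ on the reduced divisor $E$. Hence
\begin{equation}\label{evaluate}
\rho\big(h\,(\eta^k\ctr\omega)\big)=h(x)\gamma.
\end{equation}
By Lemma~\ref{cyclic} and \eqref{range}, every element of $H^k(U;\Omega^{n-k}_U)$ has the form $h\,(\eta^k\ctr\omega)$, so the image of $\rho$ is $\Cee\gamma$. On the other hand, the cokernel of $\rho$ injects into $H^{k+1}(\hX;\cF(-E))$. This group is zero by Theorem~\ref{facts}(iii), because $(n-k)+(k+1)>n$. This proves the first statement. For the second, write $\theta=ge$ as in \eqref{localform} and take $h=g^k$ in \eqref{evaluate}.
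\end{proof}

\section{The global setting}\label{s3}

\subsection{The relation}

\begin{assumption}\label{ass}
$Y$ is an analytic variety of dimension $n$ whose singular locus is a finite set $Z$ of $k$-Du Bois hypersurface singularities, $k\ge1$, and $\omega$ is a nowhere vanishing holomorphic $n$-form on $V=Y-Z$.
\end{assumption}

Choose a small Stein neighborhood and a local equation at each $x\in Z$. Let $U_x$, $\bar e_x$, $\rho_x$ and $\gamma_x$ be the objects of Section~\ref{s2}, formed using the restrictions of $\omega$ and of $\pi\colon\hY\to Y$. None of them depends on a deformation of $Y$.

\begin{theorem}\label{global}
Under Assumption~\ref{ass}, let $\theta\in\mathbb{T}^1_Y$ have image $t_x\bar e_x$ in $T^1_{Y,x}/\mathfrak{m}_xT^1_{Y,x}$ for each $x\in Z$. Then
$$\sum_{x\in Z}t_x^k\,\partial(\gamma_x)=0\quad\text{in }H^{k+1}(\hY;\cF(-E)).$$
\end{theorem}

\begin{proof}
Restrict $\theta$ to a class $\theta|V\in H^1(V;T_V)$. By Lemma~\ref{extend}, its Yukawa power $(\theta|V)^k\ctr\omega$ is the restriction of a class $\beta\in H^k(\hY;\cF)$. Over the chosen neighborhood of $x$, the class $\beta$ extends $(\theta|U_x)^k\ctr\omega$. By the definition of $\rho_x$ and Proposition~\ref{local},
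$$\beta|E_x=\rho_x\big((\theta|U_x)^k\ctr\omega\big)=t_x^k\gamma_x.$$
Thus $(t_x^k\gamma_x)_{x\in Z}$ is the image of $\beta$ under the first map in \eqref{les}, and so it lies in the kernel of $\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intromain}]
A trivialization of $\omega_Y$ supplies the form $\omega$, so Assumption~\ref{ass} holds. By Proposition~\ref{local}, $\gamma_x$ and $\varepsilon_x$ span the same space, so $\gamma_x=a_x\varepsilon_x$ with $a_x\in\Cee^*$. The chosen isomorphism $T^1_{Y,x}/\mathfrak{m}_xT^1_{Y,x}\cong\Cee$ sends $\bar e_x$ to some $b_x\in\Cee^*$. Put
$$c_x=a_xb_x^{-k}\in\Cee^*.$$
For any $\theta\in\mathbb{T}^1_Y$ we have $\lambda_x=b_xt_x$, and hence $c_x\lambda_x^k\varepsilon_x=t_x^k\gamma_x$. The first relation is now Theorem~\ref{global}. The second follows because $\varphi$ factors through $\partial$.
\end{proof}

\subsection{Remarks on the hypotheses}

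\begin{remark}
The proof does not use the equality $\dim\Gr_F^{n-k}H^n(L_x)=1$ quoted in the introduction, whose only role is to guarantee that $\varepsilon_x\ne0$ at a $k$-liminal point. In fact Proposition~\ref{local} reproves that this dimension is at most $1$ at every isolated $k$-Du Bois hypersurface singularity with $k\ge1$.
\end{remark}

\begin{remark}
For every $k\ge1$ there are $k$-liminal singularities which are not weighted homogeneous. Let $m=3(k+1)$ and
$$f=z_1^3+\cdots+z_m^3+z_1\cdots z_m.$$
This is a $\mu$-constant deformation of the Fermat cubic cone, so its minimal exponent is $m/3=k+1$, and it is $k$-liminal by \cite[\S6.2]{FLiso}. Modulo the Jacobian ideal $J\subseteq\Cee\{z_1,\dots,z_m\}$, we have $f\equiv-k\,z_1\cdots z_m$. The lowest order terms $3z_i^2$ of the partial derivatives form a regular sequence, so they generate the ideal of lowest order terms of elements of $J$. That ideal does not contain $z_1\cdots z_m$. Hence $f\notin J$, and the singularity is not weighted homogeneous in any coordinates.
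\end{remark}

\end{document}
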